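# An elementary proof of Belliard's theorem on the cohomology of circular units

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belliard computed the Tate cohomology of Sinnott's circular units in the cyclotomic $\mathbb Z_p$-extension of any abelian field, for odd $p$. We give a short proof, valid in the same range of layers, using only classical algebraic number theory. It needs neither Leopoldt's conjecture, nor Coleman's theory, nor class field theory. It also shows that Belliard's two exact sequences split.

## 1. The theorem

Let $p$ be an odd prime, $F$ an abelian number field, and $F_\infty=\bigcup F_n$ its cyclotomic $\mathbb Z_p$-extension. Fix a topological generator $\gamma$ of $\Gamma=\operatorname{Gal}(F_\infty/F)$. Put $\Lambda=\mathbb Z_p[[\Gamma]]$ and $\omega_n=\gamma^{p^n}-1$.

*All multiplicative groups are tensored with $\mathbb Z_p$ and written additively*, with $[x]=x\otimes1$. This does not change the Tate cohomology of a finite $p$-group. By flatness, it commutes with kernels and finite intersections. We write $A[q]$ and $A/q$ for the kernel and cokernel of multiplication by $q$ on $A$.

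For an abelian number field $K$, let $U(K)$ be its units and $U'(K)$ its $p$-units. Put $\zeta_d=e^{2\pi i/d}$. The *circular numbers* of $K$ form the Galois module generated by
$$\eta_d(K)=N_{\mathbb Q(\zeta_d)/K\cap\mathbb Q(\zeta_d)}[1-\zeta_d]\qquad(d>1).$$
Sinnott's group $C(K)$ consists of the circular numbers that are units. Washington's group is $W(K)=C(\mathbb Q(\zeta_M))\cap U(K)$, where $M$ is the conductor of $K$.

A subscript $m$ refers to $F_m$, and a subscript $\infty$ to the inverse limit under norms. Put
$$\widetilde C_m=\operatorname{im}(C_\infty\to C_m),\qquad \Phi_m=C_m/\widetilde C_m,\qquad KN=W_\infty/C_\infty,$$
$$T_m=\{x\in U'_\infty/C_\infty:\ \omega_mx=0\}.$$
Let $I$ be the largest subfield of $F_\infty$ unramified at $p$. Let $s$ be the number of primes above $p$ in the maximal real subfield $F_\infty^+$. Belliard's two thresholds, whose existence we also prove, are the following.

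* $n_{U'C}$ is the least $n$ such that $T_m=T_n$ for all $m\ge n$.
* $n_C$ is the least $n$ such that $I\subset F_n$ (equivalently, $F_{n+1}/F_n$ ramifies) and $\widetilde C_m\cap C(I)=\widetilde C_n\cap C(I)$ for all $m\ge n$.

Write $T=T_{n_{U'C}}$ and $\Phi=\Phi_{n_C}$.

**Theorem.** *The group $KN$ is finite and is the torsion subgroup of $T$. The quotient $V=T/KN$ is $\mathbb Z_p$-free of rank $s$, and $\Phi$ has $\mathbb Z_p$-rank $s-1$. Let $m\ge n\ge n_{U'C}$, $G=\operatorname{Gal}(F_m/F_n)$ and $q=p^{m-n}$.*

*(i) We have $\widehat H^0(G,\widetilde C_m)\cong KN[q]$, and there is a split exact sequence of groups*
$$0\to KN/q\to\widehat H^{-1}(G,\widetilde C_m)\to V/q\to0.$$

*(ii) If also $n\ge n_C$, there are split exact sequences of groups*
$$0\to KN[q]\to\widehat H^0(G,C_m)\to\Phi/q\to0,$$
$$0\to\widehat H^{-1}(G,\widetilde C_m)\to\widehat H^{-1}(G,C_m)\to\Phi[q]\to0.$$

Since $G$ is cyclic, $\widehat H^{-1}$ may be replaced by $H^1$.

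### Earlier work

Apart from the splitting in (ii), this is Belliard's theorem [B4, §§2–3]. Special cases are due to Kim [K], Kim–Oh [KO], Belliard [B1] and Nguyen Quang Do [Ng]. A splitting in a special case with $p\nmid[F:\mathbb Q]$ appears in Nuccio [Nu, §3].

Belliard's is the only proof of the general theorem that I know. It uses:

* Leopoldt's conjecture for abelian fields and Coleman's theory, through [B3];
* Greenberg's results on the classes of the primes above $p$ [G];
* Kuz'min's freeness and descent theorems [Ku1, Ku2];
* the Kučera–Nekovář theorem that $[W_m:C_m]$ is bounded [KuN];
* a decomposition of $C_m$ from [B2].

### What is new

1. The module $C_\infty/\omega_mC_\infty$ has trivial Tate cohomology even when $C_\infty$ is not free, simply by cancellation. Belliard's dimension shift for the free case [B2, §2] therefore works in general. His auxiliary quotient and his computation of a connecting map become unnecessary.
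2. The rank of $T$ is read off from a Herbrand quotient. This removes Leopoldt's conjecture, Coleman's theory and Greenberg's results.
3. Two explicit sections prove both exactness and splitting in (ii).

The remaining inputs, Lemma 1 and Proposition 2, are known statements. We prove them directly, so none of the results listed above is assumed. We do not treat the companion results of [B4] on the cohomology of $W_m$ and of direct limits.

## 2. Classical facts

We use Hilbert's Theorem 90, Dirichlet's unit theorem, finiteness of class numbers, basic facts on $\Lambda$-modules [W, Ch. 13], and the following three facts.

**(A) Norm relations** (see [W]). The number $1-\zeta_d$ is a unit unless $d$ is a power of a prime $\ell$, in which case its norm to $\mathbb Q$ is $\ell$. For $1<d\mid d'$,
$$N_{\mathbb Q(\zeta_{d'})/\mathbb Q(\zeta_d)}[1-\zeta_{d'}]=\prod_{\ell\mid d',\ \ell\nmid d}(1-\sigma_\ell^{-1})\,[1-\zeta_d].$$
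Here $\sigma_\ell$ raises roots of unity of order prime to $\ell$ to the $\ell$-th power, and fixes those of $\ell$-power order.

**(B) Finite index.** $C(K)$ has finite index in $U(K)$ [S, Theorem 4.1].

**(C) Herbrand quotient.** In a cyclic extension of number fields of odd degree $q$, the unit group has Herbrand quotient $|\widehat H^0|/|\widehat H^{-1}|=1/q$ [L, Ch. IX].

We also record three remarks on the definitions.

**(R1) Change of field.** If $K'\subset K$, then $\eta_d(K')$ is the norm of $\eta_d(K)$ from $K\cap\mathbb Q(\zeta_d)$ to $K'\cap\mathbb Q(\zeta_d)$. Hence $N_{K/K'}\eta_d(K)=c\,\eta_d(K')$ for some divisor $c$ of $[K:K']$. So inclusions and norms preserve circular numbers.

**(R2) Range of $d$.** If $K\subset\mathbb Q(\zeta_M)$, using only $d\mid M$ gives the same group $C(K)$. Indeed, let $d_0=\gcd(d,M)$. If $d_0>1$, then (A) puts $\eta_d(K)$ in the Galois module generated by $\eta_{d_0}(K)$. Otherwise $\eta_d(K)$ is $0$ or $[\ell]$ for a prime $\ell\nmid M$, and such primes cannot contribute to a unit. In particular, our definition agrees with that of [B4].

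**(R3) Signs.** Every module splits into plus and minus parts under complex conjugation, and $C(K)^+=C(K^+)$ by (R1). The module $U_m^+$ is $\mathbb Z_p$-free, and $U_m^-$ consists of the $p$-power roots of unity in $F_m$. These are circular because $-\zeta=(1-\zeta)/(1-\zeta^{-1})$, and the norms $U_{m+1}^-\to U_m^-$ are onto. Thus $U_m^-\subset\widetilde C_m$ and $U_\infty^-\subset C_\infty$.

## 3. Proof of the theorem

The first input is due to Kuz'min [Ku1]. We deduce it from Hilbert 90.

**Lemma 1.** *Multiplication by $\omega_m$ is injective on $U'_\infty$, and its image is the kernel of $U'_\infty\to U'_m$.*

*Proof.* Let $x=(x_k)\in U'_\infty$. If $\omega_mx=0$, then every $x_k$ lies in $U'_m$. So $x_j=p^{k-j}x_k\in p^{k-j}U'_m$ for all $k\ge j\ge m$, and $x=0$.

Clearly $\omega_mU'_\infty$ maps to zero in $U'_m$. Conversely, suppose $x_m=0$. Let $p^a$ be the $p$-part of the class number of $F_m$, and fix $j\ge m$. By Hilbert 90, $x_{j+a}=\omega_my$ with $y\in F_{j+a}^\times\otimes\mathbb Z_p$.

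Consider divisors away from $p$, with coefficients in $\mathbb Z_p$. The divisor of $y$ is invariant under $\operatorname{Gal}(F_{j+a}/F_m)$. Since only primes above $p$ ramify, it comes from a divisor $\mathfrak a$ of $F_m$. Then $N_{F_{j+a}/F_j}y$ has divisor $p^a\mathfrak a$, which is the divisor of some $b\in F_m^\times\otimes\mathbb Z_p$. Hence $z=N_{F_{j+a}/F_j}y-b$ lies in $U'_j$ and satisfies $\omega_mz=x_j$.

The sets $\{z\in U'_j:\omega_mz=x_j\}$ are therefore nonempty and compact. Their inverse limit is nonempty, so $x\in\omega_mU'_\infty$. ∎

The second input is proved in §4.

**Proposition 2.** *Suppose $I\subset F_m$. Then:*

*(a) $C_m=\widetilde C_m+C(I)$;*

*(b) $\Phi_m$ has $\mathbb Z_p$-rank $s-1$;*

*(c) $KN$ is the largest finite Galois submodule of $U'_\infty/C_\infty$.*

### Step 1. Universal norms

By Lemma 1, $U'_\infty/\omega_0U'_\infty$ embeds in $U'_0$. By Nakayama's lemma, the compact module $U'_\infty$ is finitely generated over $\Lambda$. So the increasing chain $(T_m)$ stabilizes, $n_{U'C}$ exists, and $T$ is finitely generated over $\mathbb Z_p$.

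Let $m\ge n\ge n_{U'C}$. By Lemma 1, the kernel of $C_\infty\to\widetilde C_m$ is $C_\infty\cap\omega_mU'_\infty$, and we get an exact sequence
$$0\to T\xrightarrow{\ \omega_m\ }C_\infty/\omega_mC_\infty\to\widetilde C_m\to0.$$

Write $\omega_m=\nu\omega_n$, so that $\nu$ acts as the norm of $G$. Both factors are injective on $C_\infty$, because their product is. Hence, for $x\in C_\infty$,
$$\omega_nx\in\omega_mC_\infty\ \Rightarrow\ x\in\nu C_\infty,\qquad\quad \nu x\in\omega_mC_\infty\ \Rightarrow\ x\in\omega_nC_\infty.$$
This says that the middle term has $\widehat H^0=\widehat H^{-1}=0$. Since $G$ acts trivially on $T$, we obtain
$$\widehat H^0(G,\widetilde C_m)\cong T[q],\qquad \widehat H^{-1}(G,\widetilde C_m)\cong T/q.\tag{1}$$

### Step 2. Two sections

The groups $\widetilde C_m$ increase with $m$, since each is the norm of the next. Their intersections with the noetherian module $C(I)$ stabilize, so $n_C$ exists.

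Let $m\ge n\ge n_C$. By Proposition 2(a), $\Phi_m\cong C(I)/(C(I)\cap\widetilde C_m)$. So inclusion identifies $\Phi$, $\Phi_n$ and $\Phi_m$, and $G$ acts trivially on this module. We give right inverses to the natural maps
$$\widehat H^0(G,C_m)\to\Phi/q,\qquad \widehat H^{-1}(G,C_m)\to\Phi[q].$$

For the first, send $c\in C_n$ to its class in $\widehat H^0(G,C_m)$. This kills $qC_n=\nu C_n$ and $\widetilde C_n=\nu\widetilde C_m$, so it defines a right inverse on $\Phi/q$.

For the second, note that $\Phi=C_n^+/\widetilde C_n^+$ and that $\widetilde C_n^+$ is $\mathbb Z_p$-free, by (R3). Choose a $\mathbb Z_p$-linear map $\lambda:\widetilde C_n^+\to\widetilde C_m$ with $\nu\lambda=\mathrm{id}$. For $c\in C_n^+$ with $qc\in\widetilde C_n^+$, the element
$$c-\lambda(qc)$$
is killed by $\nu$ and is congruent to $c$ modulo $\widetilde C_m$. If $c\in\widetilde C_n^+$, it equals $(\nu-q)\lambda(c)$, which lies in $\omega_nC_m$ because $\nu\equiv q\pmod{\omega_n}$. So this formula defines a right inverse on $\Phi[q]$.

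The long exact sequence of $0\to\widetilde C_m\to C_m\to\Phi\to0$ therefore breaks into split exact sequences
$$0\to\widehat H^i(G,\widetilde C_m)\to\widehat H^i(G,C_m)\to\widehat H^i(G,\Phi)\to0\qquad(i=0,-1).\tag{2}$$

### Step 3. The structure of $T$

Every finite Galois submodule of $U'_\infty/C_\infty$ is killed by some $\omega_m$, and so lies in $T$. The torsion subgroup of $T$ is itself a finite Galois submodule. By Proposition 2(c), it equals $KN$.

Now take any $m>n\ge\max(n_{U'C},n_C)$. By (1), (2) and Proposition 2(b), the Herbrand quotient of $C_m$ is $q^{-\operatorname{rank}T}q^{s-1}$. By (B) and (C), it is $1/q$. Hence $\operatorname{rank}T=s$, and
$$T\cong KN\oplus V,\qquad V\cong\mathbb Z_p^s.$$
Substituting in (1) gives (i), and then (2) gives (ii). ∎

## 4. Proof of Proposition 2

### Reduction

Let $f$ be the prime-to-$p$ part of the conductor of $F$. Then $F_\infty\subset\mathbb Q(\mu_{fp^\infty})$, a field with Galois group $(\mathbb Z/fp)^\times\times(1+p\mathbb Z_p)$ over $\mathbb Q$. The subgroup fixing $F_\infty$ lies in the first factor. So $F_\infty=F'_\infty$, where $F'=F_\infty\cap\mathbb Q(\zeta_{fp})$.

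Since $I=F_\infty\cap\mathbb Q(\zeta_f)$, the degree $[F':I]$ divides $p-1$. As $F_\infty/F_m$ is a pro-$p$ extension, every $F_m$ containing $I$ contains $F'$. After renumbering the layers, we may assume $F=F'$. Then $\Gamma=1+p\mathbb Z_p$, the extension $F_\infty/F$ is totally ramified above $p$, and $F_m$ has conductor $fp^{m+1}$ for $m\ge1$.

Every finite submodule of $U'_\infty/C_\infty$ lies in $U_\infty/C_\infty$, because valuations take values in a torsion-free group. By (R3), it therefore suffices to treat plus parts. We replace $F$ by $F^+$, keep $f$, and write $W_\infty$ for the plus part of the original module. Thus
$$F\subset L:=\mathbb Q(\zeta_{fp})^+,\qquad W_\infty=\bigl(\varprojlim C(L_m)\bigr)\cap U_\infty.$$

### Proof of (a)

We follow the idea of [B2, Lemme 2.5]. For $d\mid f$, put
$$\varepsilon_d=\bigl(\eta_{dp^{k+1}}(F_k)\bigr)_{k\ge0}.$$
Its $k$-th term is the norm of $[1-\zeta_{dp^{k+1}}]$ under a subgroup of $(\mathbb Z/dp)^\times$ that does not depend on $k$. So $\varepsilon_d\in U'_\infty$ by (A). Let $Y$ be the closed Galois submodule generated by the $\varepsilon_d$, and put $X=Y\cap U_\infty\subset C_\infty$. Write $Y_m$ and $X_m$ for their images at level $m$.

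Apply (R2) with $M=fp^{m+1}$. The generators $\eta_{dp^{k+1}}(F_m)$, for $d\mid f$ and $0\le k\le m$, are norms of $\varepsilon_{d,m}$ and so lie in $Y_m$. The other generators are $\eta_d(F_m)=\eta_d(I)$ with $1<d\mid f$. Hence any $u\in C_m$ can be written $u=y_m+b$, where $y\in Y$ and $b$ is a circular number of $I$ with valuation zero above $p$.

Since $y_m$ has valuation zero away from $p$, both summands are units. By total ramification, the valuations of $y_k$ above $p$ do not depend on $k$, so $y\in X$. Thus $C_m=X_m+C(I)$, which proves (a). ∎

Taking norms from level $k\geq m$ gives $\widetilde C_m\subset X_m+p^{k-m}C(I)$. Letting $k\to\infty$ gives $\widetilde C_m=X_m$. Since $X$ is compact, we conclude that
$$C_\infty=Y\cap U_\infty.\tag{3}$$

### Proof of (b)

Let $D\subset I$ be the fixed field of $\sigma_p$. It is real of degree $s$. Put $\mathcal D=\operatorname{Gal}(F_m/D)$. By (R1) and (A), $N_{F_m/I}\,\varepsilon_{d,m}$ is a positive integer multiple of
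$$(1-\sigma_p^{-1})\eta_d(I)\quad\text{if }d>1,\qquad\qquad[p]\quad\text{if }d=1.$$
This has two consequences.

First, $N_{F_m/D}Y_m\subset\mathbb Z_p\cdot[p]$, which meets $U(D)$ in $0$. By (3), the norm of $\mathcal D$ kills $\widetilde C_m$. So $(\widetilde C_m\otimes\mathbb Q)^{\mathcal D}=0$.

Second, $\varepsilon_d\in C_\infty$ for $d>1$. So $\widetilde C_m$ contains a positive integer multiple of $(1-\sigma_p^{-1})C(I)$. By (a), $\mathcal D$ acts trivially on $\Phi_m\otimes\mathbb Q$.

Taking $\mathcal D$-invariants, which is exact over $\mathbb Q$, and using (B), we get
$$\Phi_m\otimes\mathbb Q\cong(C_m\otimes\mathbb Q)^{\mathcal D}=U(D)\otimes\mathbb Q.$$
This has dimension $s-1$ over $\mathbb Q_p$, by Dirichlet's theorem. ∎

### Proof of (c)

The proof of (a) applies equally to $L$. Write $\xi_d$ and $Z$ for its versions of $\varepsilon_d$ and $Y$. By (3) for $L$,
$$W_\infty=Z\cap U_\infty.$$
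Put $e=[L:\mathbb Q]=\varphi(fp)/2$ and $R=\Lambda[\operatorname{Gal}(L/\mathbb Q)]$.

**The module $Z$ is $\Lambda$-free of rank $e$.** We count generators, as is usual for bases of cyclotomic units (compare [GK], [Ku2], [So]).

Write $(\mathbb Z/f)^\times=\prod_{\ell\mid f}G_\ell$ by the Chinese remainder theorem. For a set $J$ of primes dividing $f$, put $\xi_J=\xi_d$, where $d$ is the largest divisor of $f$ supported on $J$. By (A), the $\xi_J$ generate $Z$ over $R$, and
$$\sum_{h\in G_\ell}h\,\xi_J=(1-\sigma_\ell^{-1})\,\xi_{J\setminus\{\ell\}}\qquad(\ell\in J).\tag{4}$$
For $g\in(\mathbb Z/f)^\times$, put $J(g)=\{\ell:g_\ell\ne1\}$. Let $Z'$ be the $\Lambda$-span of the $e$ elements
$$\tau g\,\xi_{J(g)},\qquad g\in(\mathbb Z/f)^\times,\quad\tau\in\{1,\dots,\tfrac{p-1}2\}\subset(\mathbb Z/p)^\times.$$

We show by induction on $|J|$ that $Z'$ contains all conjugates of $\xi_J$. The element $\xi_J$ is fixed by complex conjugation and by $G_\ell$ for $\ell\notin J$. So it suffices to treat $\tau g\,\xi_J$ with $\tau$ as above and $J(g)\subset J$. If $\ell\in J\setminus J(g)$, then (4) and the induction hypothesis give
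$$\tau g\,\xi_J\equiv-\sum_{1\ne h\in G_\ell}\tau gh\,\xi_J\pmod{Z'},\qquad J(gh)=J(g)\cup\{\ell\}.$$
Repeating this, we reach terms with $J(g)=J$, which lie in $Z'$. Hence $Z=Z'$.

On the other hand, (a) and (B) for $L$ show that $Z_m$, a quotient of $Z/\omega_mZ$, has $\mathbb Z_p$-rank at least $ep^m-O(1)$. If $Z$ has $\Lambda$-rank $\rho$, then $Z/\omega_mZ$ has $\mathbb Z_p$-rank $\rho p^m+O(1)$. So $\rho\ge e$, and our $e$ generators form a basis.

**The module $KN$ is finite.** Each $\sigma_\ell^{e}$ acts on $L_\infty$ as a nontrivial element of $\Gamma$, because $\ell$ has infinite order in $\mathbb Z_p^\times$. Hence
$$\theta=\prod_{\ell\mid f}(1-\sigma_\ell^{-e})$$
is an element of $\Lambda$ outside the prime ideal $p\Lambda$. By (4), $\theta Z\subset R\xi_f$. So $R\xi_f$ has $\Lambda$-rank $e$. Since $R$ is $\Lambda$-free of the same rank, $R\xi_f\cong R$.

Let $H=\operatorname{Gal}(L/F)$, with norm element $N_H\in R$. For $w\in W_\infty$, we have
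$$|H|\,w=N_Hw,\qquad\theta w\in(R\xi_f)^H=N_HR\xi_f.$$
Both elements lie in $N_HZ\cap U_\infty$, which is contained in $C_\infty$ by (R1). Thus $KN$ is a finitely generated module over the finite ring $\Lambda/(|H|,\theta)$.

**Every finite submodule lies in $KN$.** Let $u\in U_\infty$ represent an element of a finite submodule of $U_\infty/C_\infty$. For large $a$, both $p^au$ and $\omega_au$ lie in $C_\infty\subset Z$, and
$$\omega_a(p^au)=p^a(\omega_au).$$
Since $Z$ is free and $\omega_a\notin p\Lambda$, it follows that $p^au\in p^aZ$. The fields $L_m$ are real, so $\varprojlim U'(L_m)$ has no $p$-torsion. Therefore $u\in Z\cap U_\infty=W_\infty$. This proves (c) and completes the proof of the theorem. ∎

## References

[B1] J.-R. Belliard, *Sur la structure galoisienne des unités circulaires dans les $\mathbb Z_p$-extensions*, J. Number Theory 69 (1998), 16–49.

[B2] J.-R. Belliard, *Sous-modules d'unités en théorie d'Iwasawa*, Publ. Math. Besançon (2002); arXiv:0912.2520.

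[B3] J.-R. Belliard, *Global units modulo circular units: descent without Iwasawa's Main Conjecture*, arXiv:0912.2528.

[B4] J.-R. Belliard, *Asymptotic cohomology of circular units*, arXiv:0711.2739 (2007).

[G] R. Greenberg, *On a certain $l$-adic representation*, Invent. Math. 21 (1973), 117–124.

[GK] R. Gold and J. M. Kim, *Bases for cyclotomic units*, Compositio Math. 71 (1989), 13–27.

[K] J. M. Kim, *Cohomology groups of cyclotomic units*, J. Algebra 152 (1992), 514–519.

[KO] J. M. Kim and S. I. Oh, *Cohomology groups of circular units*, J. Korean Math. Soc. 38 (2001), 623–631.

[Ku1] L. V. Kuz'min, *The Tate module of algebraic number fields*, Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972), 267–327.

[Ku2] L. V. Kuz'min, *On formulas for the class number of real abelian fields*, Izv. Ross. Akad. Nauk Ser. Mat. 60 (1996), no. 4, 43–110.

[KuN] R. Kučera and J. Nekovář, *Cyclotomic units in $\mathbb Z_p$-extensions*, J. Algebra 171 (1995), 457–472.

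[L] S. Lang, *Algebraic Number Theory*, 2nd ed., Springer, 1994.

[Ng] T. Nguyen Quang Do, *Sur la conjecture faible de Greenberg dans le cas abélien $p$-décomposé*, Int. J. Number Theory 2 (2006), 49–64.

[Nu] F. A. E. Nuccio, *Cyclotomic units and class groups in $\mathbb Z_p$-extensions of real abelian fields*, arXiv:0812.0784.

[S] W. Sinnott, *On the Stickelberger ideal and the circular units of an abelian field*, Invent. Math. 62 (1980), 181–234.

[So] R. Souanef, *Bases for some modules of cyclotomic units*, arXiv:2407.02002.

[W] L. C. Washington, *Introduction to Cyclotomic Fields*, 2nd ed., Springer, 1997.
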